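\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\CR{{\mathcal R}}
\def\CX{{\mathcal X}}
\DeclareMathOperator{\Ent}{Ent}

\title{The Growth Rates of Free Solvable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the set of exponential growth rates of a free solvable group $S_{r,d}$ of rank $r\ge 2$ and derived length $d\ge 2$, taken over all finite generating sets. Fujiwara and Sela proved that for a hyperbolic group this set is well-ordered. Their proof and its extensions depend on negative curvature. We show that the growth rates of $S_{r,d}$ form a well-ordered set of order type exactly $\omega^\omega$, and that each rate comes from only finitely many generating sets up to automorphism. The same holds for $\Z\wr\Z^2$ and for every finitely generated non-abelian rigid solvable group with non-cyclic top factor. The theorem fails for solvable groups in general: we give a torsion-free solvable group that has no least growth rate. We prove also that free solvable groups are growth tight and that all their growth rates are computable. The main tool is an estimate of Hammersley--Welsh type whose constants depend only on the derived length and the number of generators. It comes from an entropy argument for the leading terms of flows on Cayley graphs.
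\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the way in which the growth rate of a solvable group depends on the generating set. For a group $G$ with a finite generating set $S$ let $B_S(m)$ be the ball of radius $m$ in the word metric, and put
$$
\lambda(G,S)=\lim_{m\to\infty}|B_S(m)|^{1/m},\qquad
\Xi(G)=\{\lambda(G,S)\mid S\text{ is finite and generates }G\}.
$$
Let $S_{r,d}=F_r/F_r^{(d)}$ be the free solvable group of rank $r\ge2$ and derived length $d\ge 2$. We prove that $\Xi(S_{r,d})$ is a well-ordered set of real numbers of order type $\omega^\omega$, and that each of its elements is the growth rate of only finitely many generating sets, up to automorphism. The proof works for all finitely generated non-abelian groups that are rigid in the sense of Romanovskii and have a non-cyclic top factor. On the other hand, we exhibit a solvable group $G$ for which $\Xi(G)$ has no least element.

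Early work on $\Xi(G)$ dealt mostly with its infimum. Grigorchuk and de la Harpe \cite{GH} asked when the infimum is attained, and introduced growth tightness in this connection. Sambusetti \cite{Sam} found free products for which it is not attained, and Wilson \cite{Wil} constructed groups of exponential growth for which it equals $1$. Osin \cite{Osin} showed that the latter cannot happen for a solvable group. Bucher and Talambutsa \cite{BT} computed the infimum for certain Baumslag--Solitar and lamplighter groups. Arzhantseva, Guba and Guyot \cite{AGG} proved that the growth rate of $S_{r,d}$ in a free basis tends to $2r-1$ as $d\to\infty$.

Fujiwara and Sela \cite{FS} discovered that the whole set $\Xi(G)$ can have a structure like that of the set of volumes of hyperbolic $3$-manifolds. For a non-elementary hyperbolic group it is well-ordered, its order type is at least $\omega^\omega$, and every value is taken finitely often up to automorphism. For non-abelian limit groups the order type is exactly $\omega^\omega$. Fujiwara \cite{Fuj} extended the well-ordering to a class of equationally Noetherian acylindrically hyperbolic groups. This leaves the following general problem.

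\medskip\noindent
{\bf The Well-Ordering Problem:} \ For which finitely generated groups $G$ of exponential growth is $\Xi(G)$ well-ordered? What is its order type, and is each value taken only finitely often up to automorphism?

\medskip
We know of no amenable group of exponential growth for which $\Xi(G)$ had been proved to be well-ordered. Theorem \ref{th:main} answers all three questions for free solvable groups, and Theorem \ref{th:example} shows that solvability alone does not suffice. We do not classify the solvable groups with well-ordered $\Xi(G)$.

The outline of our proof is that of Fujiwara and Sela. One bounds the size of a generating set in terms of its growth rate, passes from a sequence of generating sets to a limit group, and shows that the growth rates converge from below to the growth rate of the limit. The convergence is the main difficulty. In a hyperbolic group one multiplies elements with short separating words between them, and recovers the factors from the product by small cancellation. In a solvable group an element is a flow on a Cayley graph, and the flow of a single generator may be spread over an arbitrarily large region. So the flows of the factors overlap, whatever short separators are used.

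In Section \ref{se:estimate} we get around this by separating only the \emph{leading terms} of the flows. Suppose that some words of length $m$ follow roughly the same path in the abelianization. A rank count shows that the number of leading degrees of differences of their flows is not much larger than $m$, however large the generators are. An abelian group of rank at least two offers $\ell^2$ different shifts of length $O(\ell)$, so random separators of length $o(m)$ keep almost all leading degrees apart. The chain rule for entropy shows that the remaining coincidences lose little information. The outcome is Theorem \ref{th:estimate}: if $|S|\le k$ then
$$
\lambda(G,S)^m\le |B_S(m)|\le \lambda(G,S)^m\exp\bigl(C m^{1-\frac1{k+2}}\log 3m\bigr),
$$
where $C$ depends only on $k$ and $d$. This is an analogue of the bound of Hammersley and Welsh \cite{HW} for self-avoiding walks. The device of recording a coarse trajectory at a small cost in entropy is used in the study of random walks on wreath products, notably by Frisch and Silva \cite{FrS}; see also Silva \cite{Sil} on the continuity of asymptotic entropy on free solvable groups.

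In Section \ref{se:tight} we prove that every proper quotient of a non-abelian rigid group has a strictly smaller growth rate. Results of this kind are known for free products \cite{Sam} and, for quotients by infinite normal subgroups, for hyperbolic groups \cite{AL}. As in those papers we insert a relator into words at many places. Here the insertions are controlled by counting flows. Section \ref{se:main} contains the proof of the main theorem, and Section \ref{se:open} lists some questions that remain.

\section{Preliminaries}

\subsection{Growth rates}

The length $|g|$ of an element is measured in the alphabet $S^{\pm1}$. We write $B(m)$ and $\lambda$ when $G$ and $S$ are clear. The function $|B(m)|$ is submultiplicative, so for $|S|\le k$ we have
\begin{equation}\label{eq:trivial}
\lambda^m\le |B(m)|\le (2k+1)^m .
\end{equation}
We often list $S$ as a $k$-tuple, with repetitions if necessary, and regard it as an epimorphism onto $G$ from the free group $F=F(s_1,\dots,s_k)$. Two generating sets of $G$ are \emph{equivalent} if an automorphism of $G$ takes one to the other. This is the case if the two epimorphisms have the same kernel.

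Logarithms are natural, and $\Ent$ denotes the Shannon entropy of a random variable with finitely many values.

\subsection{Rigid groups}

A left $\Z H$-module $A$ is \emph{torsion-free} if $\alpha u\ne0$ whenever $0\ne\alpha\in\Z H$ and $0\neq u\in A$. A \emph{rigid series of length $d$} in a group $G$ is a chain of normal subgroups
$$
G=G_1\ge G_2\ge\dots\ge G_{d+1}=1
$$
such that every factor $A_i=G_i/G_{i+1}$ is abelian and is a torsion-free module, under conjugation, over the group ring of $H_i=G/G_i$. We allow trivial factors, and write the factors additively. A group with such a series is called \emph{rigid} \cite{Rom,MR}. We call the series \emph{wide} if the top factor $A_1$ is not cyclic. For finitely generated $G$ this means that $A_1\cong\Z^r$ with $r\ge2$.

Recall that if a group has a finite normal series with torsion-free abelian factors, then its integral group ring is a left and right Ore domain (see \cite[Chapter 13]{Pas}). This applies to the groups $H_i$ and to their subgroups. The \emph{rank} of a module $A$ over such a ring is the dimension of $D\otimes A$, where $D$ is the skew field of fractions. It is the largest number of linearly independent elements of $A$, and it is additive in exact sequences. A torsion-free module $A$ embeds in $D\otimes A$.

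\begin{example}
The derived series of $S_{r,d}$ is rigid, by Theorem \ref{th:flows} below, and it is wide for $r\ge2$. If $B$ has a wide rigid series then so does the wreath product $\Z^s\wr B$. In particular this holds for $\Z\wr\Z^2$, $\Z\wr(\Z\wr\Z^2)$, and so on.
\end{example}

We need the fact that rigid groups are equationally Noetherian. It is due to Gupta and Romanovskii \cite{GR} for free solvable groups and to Romanovskii in general. We use only the case of equations without coefficients.

\begin{theorem}[\cite{Rom}]\label{th:noeth}
Let $G$ be a rigid group and $F$ a free group of finite rank. Every subset $\Sigma\subseteq F$ has a finite subset $\Sigma_0$ such that each homomorphism $F\to G$ that is trivial on $\Sigma_0$ is trivial on $\Sigma$.
\end{theorem}

\subsection{Flows and Fox derivatives}

Let $R$ be a normal subgroup of $F=F(s_1,\dots,s_k)$ and put $H=F/R$. The Fox derivatives define a map $\partial:F\to(\Z H)^k$ that sends $s_j$ to the $j$th basis vector $e_j$ and satisfies $\partial(uv)=\partial u+u\cdot\partial v$. The coefficient of $he_j$ in $\partial w$ counts, with signs, the crossings of the edge $(h,hs_j)$ by the path that reads $w$ from the vertex $1$ in the Cayley graph of $H$. We call $\partial w$ the \emph{flow} of $w$.

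The following theorem goes back to Magnus \cite{Mag} and Fox \cite{Fox}. For its formulation in terms of flows see \cite{DLS}, \cite{VD} and \cite[Section 2.5]{MRUV}.

\begin{theorem}\label{th:flows}
Two words have the same flow if and only if they are equal modulo $[R,R]$. In particular, $\partial$ embeds the $\Z H$-module $R/[R,R]$ in $(\Z H)^k$.
\end{theorem}

The next lemma provides a substitute for flows on each level of a rigid group. Such embeddings are standard in this theory (compare \cite{Rom,MR}). We include the proof.

\begin{lemma}\label{le:cocycle}
Let $G$ be a $k$-generated group with a rigid series. Then each $A_i$ has rank at most $k$ over $\Z H_i$. There is a map $c_i:G\to(\Z H_i)^k$ such that
\begin{equation}\label{eq:cocycle}
c_i(gg')=c_i(g)+g\cdot c_i(g')\qquad(g,g'\in G),
\end{equation}
and the restriction of $c_i$ to $G_i$ is a homomorphism with kernel $G_{i+1}$.
\end{lemma}

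\begin{proof}
Let $R$ be the preimage of $G_i$ in $F$ and let $D$ be the skew field of fractions of $\Z H_i$. The module $M=R/[R,R]$ maps onto $A_i$, and by Theorem \ref{th:flows} the space $D\otimes M$ is a subspace of $D^k$. Hence $D\otimes A_i$ has dimension at most $k$, and we may identify it with a subspace of $D^k$. Extend the map $D\otimes M\to D\otimes A_i$ to a map $\Theta:D^k\to D^k$ of left vector spaces. Choose a common right denominator $0\ne\beta\in\Z H_i$, so that $\Theta(e_j)\beta\in(\Z H_i)^k$ for all $j$.

Put $c_i(w)=\Theta(\partial w)\beta$ for $w\in F$. This map satisfies (\ref{eq:cocycle}). Since $A_i$ embeds in $D\otimes A_i$, a word $w\in R$ has $c_i(w)=0$ exactly when it represents an element of $G_{i+1}$. In particular $c_i$ vanishes on the kernel of $F\to G$, so it descends to $G$.
\end{proof}

It follows from (\ref{eq:cocycle}) that $c_i$ induces an embedding of modules $A_i\to(\Z H_i)^k$. It follows also that
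\begin{equation}\label{eq:level}
g\equiv g' \bmod G_i\ \text{ and }\ c_i(g)=c_i(g')\quad\Longrightarrow\quad g\equiv g'\bmod G_{i+1}.
\end{equation}

\subsection{Degrees}\label{subse:degrees}

Keep the notation of Lemma \ref{le:cocycle}. Let $\pi:G\to A_1=\Z^r$ be the projection, and order $\Z^r$ lexicographically. For $i\ge2$ the map $\pi$ factors through $H_i$. Thus every $v\in(\Z H_i)^k$ is uniquely a finite sum $v=\sum_{a\in\Z^r}v_a$, where the entries of $v_a$ are supported on $\pi^{-1}(a)$. For $v\ne0$ let $\deg v$ be the largest $a$ with $v_a\ne0$. For $h\in H_i$ we have
$$
(hv)_{\pi(h)+a}=hv_a,\qquad \deg(hv)=\pi(h)+\deg v .
$$
A non-empty sum of non-zero elements of pairwise different degrees is non-zero.

The bound in the following lemma does not involve the supports of the elements $c_i(s)$. This is why our estimates do not depend on the choice of generators.

\begin{lemma}\label{le:degrees}
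Let $S\subset G$ have at most $k$ elements, let $T\subset\Z^r$ be finite, and let $i\ge2$. Let $V$ be the additive group generated by the elements $h\cdot c_i(s)$, where $s\in S$, $h\in H_i$ and $\pi(h)\in T$. Then the non-zero elements of $V$ have at most $k|T|$ different degrees.
\end{lemma}

\begin{proof}
Let $P$ be the kernel of $\pi:H_i\to\Z^r$. Then $V$ is a $\Z P$-module generated by at most $k|T|$ elements, so its rank is at most $k|T|$. For $0\ne\alpha\in\Z P$ we have $(\alpha v)_a=\alpha v_a$. As $\Z H_i$ is a domain, multiplication by $\alpha$ preserves degrees. Therefore elements of pairwise different degrees are linearly independent over $\Z P$.
\end{proof}

\section{A uniform estimate for the growth function}\label{se:estimate}

Throughout this section $G$ is a group with a wide rigid series of length $d$, $S$ is a generating set with at most $k$ elements, and $\lambda=\lambda(G,S)$.

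\subsection{Random separators}

\begin{lemma}\label{le:separators}
Let $z_0\in\Z^r$ and let $\ell\ge1$ be an integer. There is a non-empty set $P\subseteq B(4\ell)$ with the following property. If $p_1,p_2,\dots$ are independent uniformly distributed elements of $P$ and $Z_t=\sum_{j=1}^t(z_0+\pi(p_j))$, then
$$
\sum_{t\ge1}\Pr(Z_t=z)\le\ell^{-2}\qquad\text{for every }z\in\Z^r.
$$
\end{lemma}

\begin{proof}
Since $r\ge2$, there are $x,y\in S$ with $\pi(x),\pi(y)$ linearly independent. Choose a homomorphism $f:\Z^r\to\Q$ with $f(\pi(x))=f(\pi(y))=1$. After replacing $x,y,f$ by $x^{-1},y^{-1},-f$ if necessary, we have $f(z_0)\ge0$. Put
$$
P=\{x^ay^b\mid \ell\le a,b<2\ell\},\qquad U=z_0+\pi(P).
$$
The steps of the walk $Z_t$ are uniformly distributed on $U$, and $|U|=\ell^2$. Each step increases $f$ by at least $2\ell$, while any two values of $f$ on $U$ differ by less than $2\ell$. So the walk, started at $Z_0=0$, visits the set $z-U$ at most once. Hence
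$$
\sum_{t\ge1}\Pr(Z_t=z)=\ell^{-2}\sum_{t\ge0}\Pr(Z_t\in z-U)\le\ell^{-2}.
$$
\end{proof}

\subsection{Recovering the factors of a product}

\begin{proposition}\label{pr:product}
Let $W\subseteq B(m)$ be a non-empty set on which $\pi$ is constant. Suppose that a finite set $\Delta\subset\Z^r$ contains the degrees of all non-zero differences $c_i(g)-c_i(g')$, where $g,g'\in W$ and $2\le i\le d$. Then for every integer $\ell\ge1$
$$
\Bigl(1-\frac{2|\Delta|}{\ell^2}\Bigr)\log|W|\le(m+4\ell)\log\lambda .
$$
\end{proposition}

\begin{proof}
{\sc Step 1: Coordinates on $W$.} For $g\in W$, $2\le i\le d$ and $a\in\Delta$ let $g[i,a]=c_i(g)_a$ be the component of $c_i(g)$ in degree $a$. We call it a coordinate of \emph{level} $i$. If $g,g'\in W$ have the same coordinates of level $i$ then $c_i(g)=c_i(g')$, since otherwise the degree of the difference would lie outside $\Delta$. All elements of $W$ are congruent modulo $G_2$. By (\ref{eq:level}) and induction, the coordinates of levels less than $i$ determine $g\in W$ modulo $G_i$. In particular, all the coordinates together determine $g$.

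Order the pairs $(i,a)$ by increasing $i$ and then by decreasing $a$. Let $X$ be uniformly distributed on $W$, and let $\eta(i,a)\ge 0$ be the conditional entropy of $X[i,a]$ given all the earlier coordinates of $X$. By the chain rule
\begin{equation}\label{eq:eta}
\sum_{i,a}\eta(i,a)=\log|W|.
\end{equation}

{\sc Step 2: The choice of separators.} Let $z_0$ be the value of $\pi$ on $W$, take $P$ from Lemma \ref{le:separators}, and fix $n\ge1$. For $p_1,\dots,p_n\in P$ put
$$
z_j=\sum_{t=1}^{j-1}(z_0+\pi(p_t)),\qquad 1\le j\le n.
$$
Call a pair $(j,a)$ with $a\in\Delta$ \emph{crowded} if $z_j+a\in z_{j'}+\Delta$ for some $j'\in\{1,\dots,n\}$ different from $j$. Let the $p_t$ be independent and uniform, and fix $(j,a)$. For each $a'\in\Delta$, Lemma \ref{le:separators}, applied once to $j'>j$ and once to $j'<j$, gives
$$
\sum_{j'\ne j}\Pr(z_j+a=z_{j'}+a')\le2\ell^{-2}.
$$
So $(j,a)$ is crowded with probability at most $\varepsilon=2|\Delta|/\ell^2$. Taking expectations and using (\ref{eq:eta}), we find $p_1,\dots,p_n$ for which
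\begin{equation}\label{eq:crowded}
\sum_{(j,a)\text{ crowded}}\ \sum_{i=2}^d\eta(i,a)\le\varepsilon n\log|W|.
\end{equation}
These separators are fixed from now on.

\medskip
{\sc Step 3: Coordinates that are not crowded.} For $g_1,\dots,g_n\in W$ consider the product $g_1p_1g_2p_2\cdots g_np_n$. Arrange all the coordinates $g_j[i,a]$ in one list, by increasing $i$ and then by decreasing $z_j+a$, with ties broken by $j$. For each fixed $j$ this agrees with the order of Step 1. We claim that if $(j,a)$ is not crowded, then $g_j[i,a]$ is determined by the product and the earlier entries of the list.

Suppose that two tuples $(g_t)$ and $(g'_t)$ have the same product and the same entries before the position $(j,i,a)$. By Step 1 we have $g_t\equiv g'_t\bmod G_i$ for all $t$. Hence the image $h_t\in H_i$ of $g_1p_1\cdots g_{t-1}p_{t-1}$ is the same for both tuples, and $\pi(h_t)=z_t$. By (\ref{eq:cocycle}),
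$$
c_i(g_1p_1\cdots g_np_n)=\sum_{t=1}^n h_t\cdot c_i(g_t)+\sum_{t=1}^n h_tg_t\cdot c_i(p_t).
$$
The second sum is also the same for both tuples. Therefore
\begin{equation}\label{eq:difference}
\sum_{t=1}^n h_t\delta_t=0,\qquad\text{where }\delta_t=c_i(g_t)-c_i(g'_t).
\end{equation}
If $\delta_t\ne0$, then $\deg\delta_t\in\Delta$ and the two lists differ at the position $(t,i,\deg\delta_t)$. This position is not earlier than $(j,i,a)$, so
$$
\deg(h_t\delta_t)=z_t+\deg\delta_t\le z_j+a.
$$
For $t\ne j$ the inequality is strict, because $(j,a)$ is not crowded. The component of (\ref{eq:difference}) in degree $z_j+a$ now reads $h_j(\delta_j)_a=0$. Thus $g_j[i,a]=g'_j[i,a]$, which proves the claim.

\medskip
{\sc Step 4: Entropy.} Let $X_1,\dots,X_n$ be independent and uniformly distributed on $W$, and put $Y=X_1p_1\cdots X_np_n$. Expand $\Ent(X_1,\dots,X_n\mid Y)$ by the chain rule along the list of Step 3. The term of $X_j[i,a]$ is zero if $(j,a)$ is not crowded. In any case it is at most $\eta(i,a)$, because the conditioning includes all the earlier coordinates of $X_j$. By (\ref{eq:crowded}),
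$$
\Ent(Y)=n\log|W|-\Ent(X_1,\dots,X_n\mid Y)\ge(1-\varepsilon)n\log|W|.
$$
On the other hand $Y$ takes its values in $B(n(m+4\ell))$, so $\Ent(Y)\le\log|B(n(m+4\ell))|$. Divide by $n$ and let $n\to\infty$.
\end{proof}

\subsection{The estimate}

\begin{theorem}\label{th:estimate}
Let $G$ be a group with a wide rigid series of length $d$, and let $S$ be a generating set with at most $k$ elements. Then for all $m\ge1$
$$
0\le\frac1m\log|B_S(m)|-\log\lambda(G,S)\le C\,m^{-\frac1{k+2}}\log 3m,
$$
where $C=4k+4(5+2dk3^k)\log(2k+1)$.
\end{theorem}

\begin{proof}
The first inequality is part of (\ref{eq:trivial}). Put $b=\lfloor m^{1/(k+2)}\rfloor$ and $q=\lceil m/b\rceil$. Then
\begin{equation}\label{eq:parameters}
m\le bq\le m+q,\qquad b^{k+1}\le q\le4m^{1-\frac1{k+2}}.
\end{equation}
For each $g\in B(bq)$ choose a factorization $g=g_1\cdots g_q$ with $g_t\in B(b)$. The set $\pi(B(b))$ has at most $(2b+1)^k\le(3b)^k$ elements. Hence there is a set $W\subseteq B(bq)$ on which the sequence $\pi(g_1),\dots,\pi(g_q)$ is constant and which satisfies
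\begin{equation}\label{eq:pigeon}
\log|B(m)|\le\log|W|+kq\log3b.
\end{equation}
The set
$$
T=\bigcup_{t=0}^{q-1}\bigl(\pi(g_1\cdots g_t)+\pi(B(b))\bigr)
$$
is the same for all $g\in W$, and $|T|\le q(3b)^k$. Every $g\in W$ is represented by a word all of whose prefixes project into $T$. By (\ref{eq:cocycle}), $c_i(g)$ is a sum of terms $\pm h\cdot c_i(s)$, where $s\in S$ and $h$ is such a prefix. So by Lemma \ref{le:degrees} the hypothesis of Proposition \ref{pr:product} holds with $|\Delta|\le dkq(3b)^k$.

Apply that proposition with $bq$ in place of $m$ and with $\ell=q$. By (\ref{eq:parameters}) we have $2|\Delta|/q^2\le2dk3^k/b$, and by (\ref{eq:trivial}) we have $\log|W|\le bq\log(2k+1)$ and $\lambda\le 2k+1$. Therefore
\begin{align*}
\log|W|&\le(bq+4q)\log\lambda+2dk3^kq\log(2k+1)\\
&\le m\log\lambda+(5+2dk3^k)\,q\log(2k+1).
\end{align*}
Together with (\ref{eq:pigeon}) and the upper bound for $q$ this gives the second inequality.
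\end{proof}

\begin{corollary}\label{co:continuity}
Let $L,L_1,L_2,\dots$ be groups with wide rigid series of length $d$, and let $S,S_1,S_2,\dots$ be generating sets of these groups with at most $k$ elements. Suppose that for every $m$ we have $|B_{S_n}(m)|=|B_S(m)|$ for all large $n$. Then $\lambda(L_n,S_n)\to\lambda(L,S)$.
\end{corollary}

\begin{proof}
The error term in Theorem \ref{th:estimate} is the same for all these groups, and it tends to zero as $m\to\infty$.
\end{proof}

\begin{corollary}
There is an algorithm which, given $r,d\ge2$, a finite generating set $S$ of $S_{r,d}$ and a rational $\varepsilon>0$, computes $\lambda(S_{r,d},S)$ to within $\varepsilon$.
\end{corollary}

\begin{proof}
The word problem in $S_{r,d}$ is decidable by Theorem \ref{th:flows} and induction on $d$. So $|B_S(m)|$ is computable, and the error term in Theorem \ref{th:estimate} is explicit.
\end{proof}

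\section{Growth tightness}\label{se:tight}

\subsection{The growth of proper quotients}

The following theorem applies to every finitely generated non-abelian rigid group, with $N$ the last non-trivial term of a rigid series.

\begin{theorem}\label{th:tight}
Let $G$ be a group with a finite generating set $S$. Suppose that $G$ has an abelian normal subgroup $N$, with $1\ne N\ne G$, which is a torsion-free module over the group ring of $H=G/N$. Then $\lambda(G/K,S)<\lambda(G,S)$ for every non-trivial normal subgroup $K$ of $G$.
\end{theorem}

\begin{proof}
Put $k=|S|$, $\lambda=\lambda(G,S)$ and $\mu=\lambda(G/K,S)$. If $g\in K\setminus N$ and $0\ne v\in N$, then the commutator $(g-1)v$ is a non-zero element of $K\cap N$. So in all cases we can fix a non-trivial element $u\in K\cap N$.

The ring $\Z H$ has a non-zero torsion-free module, so it is a domain and $H$ is torsion-free. If $t\in G\setminus N$, it follows that the $2^n$ products $u^{\varepsilon_1}t\cdots u^{\varepsilon_n}t$ with $\varepsilon_j\in\{0,1\}$ are different. Thus $\lambda>1$, and we may assume that $\mu>1$.

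For each element of the ball of radius $n$ in $G/K$ choose a word of length at most $n$ that represents it. There are at least $\mu^n$ chosen words. Let $R$ be the kernel of $F\to H$. Since $N$ is abelian, $[R,R]$ maps trivially to $G$. By Theorem \ref{th:flows} the chosen words have pairwise different flows on the Cayley graph of $H$.

Define the \emph{range} of a word to be the set of images in $H$ of its prefixes. Let $\delta>0$ and $0<\theta<1$. We count the chosen words whose range has at most $\delta n$ elements. Such a range is connected and contains $1$, so it is the range of a word of length at most $2\delta n$ that goes around a spanning tree. This leaves at most $(2k+1)^{2\delta n}$ possible ranges. Given the range, the flow is an integer vector with at most $k\delta n$ entries whose absolute values have sum at most $n$. Since $\sum_{j\in\Z}\theta^{|j|}=(1+\theta)/(1-\theta)$, the number of these words is at most
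$$
(2k+1)^{2\delta n}\,\theta^{-n}\Bigl(\frac{1+\theta}{1-\theta}\Bigr)^{k\delta n}.
$$
Choose $\theta$ with $\theta^{-1}<\mu$, and then choose $\delta$ so small that this is less than $\mu^n/2$ for large $n$.

For large $n$, therefore, at least $\mu^n/2$ of the chosen words $w$ have $p=\lceil\delta n\rceil$ prefixes with different images $h_1,\dots,h_p\in H$. For such a word and a subset $J\subseteq\{1,\dots,p\}$, insert $u$ after the prefixes with numbers in $J$. We get the element $u_Jw$, where $u_J=\bigl(\sum_{j\in J}h_j\bigr)u\in K\cap N$. Its length is at most $n+|u|\,|J|$. Its image in $G/K$ determines $w$, and then $u_J$ determines $J$, since $N$ is torsion-free. Hence
$$
\sum_{g\in B(n+|u|p)}\lambda^{-|g|}\ \ge\ \frac12\,\mu^n\lambda^{-n}\bigl(1+\lambda^{-|u|}\bigr)^{p}.
$$
The left side is $\exp(o(n))$ by the definition of $\lambda$. It follows that $\mu\bigl(1+\lambda^{-|u|}\bigr)^\delta\le\lambda$.
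\end{proof}

\begin{remark}\label{re:cyclic}
Theorem \ref{th:estimate} and Corollary \ref{co:continuity} are false for rigid series with a cyclic top factor. In $\Z\wr\Z=\langle a\rangle\wr\langle t\rangle$ take $S_n=\{t,a,t^nat^{-n}\}$. An element of $S_n$-length $m$ has length at most $m+2n$ with respect to $\{t,a\}$: add one excursion of $n$ steps to the right at the rightmost point of the walk. So $\lambda(\Z\wr\Z,S_n)=\lambda(\Z\wr\Z,\{t,a\})$ for all $n$. However, for fixed $m$ and large $n$ the ball $B_{S_n}(m)$ has the size of the standard ball in $\Z^2\wr\Z$. By Theorem \ref{th:tight} that group has a larger growth rate.
\end{remark}

\subsection{A solvable group with no least growth rate}

A group that is growth tight for all generating sets and is not Hopfian has no least growth rate. This is how the examples of \cite{Sam} work. Theorem \ref{th:tight} lets us do the same among solvable groups.

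\begin{theorem}\label{th:example}
There is a finitely generated torsion-free solvable group $G$, of derived length at most $4$, such that $\Xi(G)$ has no least element.
\end{theorem}

\begin{proof}
We use a torsion-free variant of P.~Hall's non-Hopfian group \cite{Hall}. Let $\Gamma$ be the group of all matrices
$$
\begin{pmatrix}1&a&c\\0&t^j&b\\0&0&1\end{pmatrix},\qquad a,b,c\in\Z[t^{\pm1}],\ j\in\Z.
$$
It is generated by $\mathrm{diag}(1,t,1)$ and two elementary matrices. The matrices with $a=b=0$ and $j=0$ form a central subgroup, which we identify with $\Z[t^{\pm1}]$. Put $B=\Gamma/\Z[t]$. Conjugation by $\mathrm{diag}(t,1,1)$ shows that $B\cong\Gamma/t\Z[t]$. Hence $B$ has a surjective endomorphism with non-trivial kernel.

The group $B$ has a normal series with the torsion-free abelian factors $\Z$, $\Z[t^{\pm1}]^2$ and $\Z[t^{\pm1}]/\Z[t]$, so $\Z B$ is a domain. Thus $G=\Z\wr B=\Z B\rtimes B$ satisfies the hypothesis of Theorem \ref{th:tight} with $N=\Z B$. The endomorphism of $B$ induces a surjective endomorphism $\varphi$ of $G$ with non-trivial kernel. For every finite generating set $S$ we get
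$$
\lambda(G,\varphi(S))=\lambda(G/\ker\varphi,S)<\lambda(G,S).
$$
\end{proof}

By Osin's theorem \cite{Osin}, the infimum of $\Xi(G)$ in this example is greater than $1$.

\section{The set of growth rates}\label{se:main}

\subsection{The main theorem}

\begin{theorem}\label{th:main}{\bf(Main Theorem)}
Let $G$ be a finitely generated non-abelian group with a wide rigid series, for instance a free solvable group $S_{r,d}$ with $r,d\ge2$. Then:
\begin{enumerate}
\item the set $\Xi(G)$ is well-ordered;
\item every element of $\Xi(G)$ is the growth rate of only finitely many equivalence classes of finite generating sets;
\item the order type of $\Xi(G)$ is $\omega^\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statements 1 and 2 are Proposition \ref{pr:well}. Statement 3 follows from Propositions \ref{pr:upper} and \ref{pr:lower}.
\end{proof}

For the rest of this section $G$ is as in the theorem, with a fixed wide rigid series of length $d$ such that $G_d\ne1$. As $G$ is not abelian, $d\ge2$.

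\subsection{Reduction to a bounded number of generators}

\begin{proposition}\label{pr:size}
If $S$ is a finite generating set of $G$ and $\lambda=\lambda(G,S)$, then
$$
|S|\le(2\lambda^6+1)\,\lambda^{3d\lambda^{10}}.
$$
\end{proposition}

\begin{proof}
We first bound $|\pi(S)|$. Some commutator $u$ of two elements of $S$ is non-trivial, so it lies in $G_i\setminus G_{i+1}$ for some $i\ge2$. Let $P\subseteq S^{\pm1}$ consist of one preimage of each lexicographically positive vector of $\pi(S^{\pm1})$. For $x_1,\dots,x_n\in P$ the element
$$
(x_1u\,x_2u\cdots x_nu)(x_1\cdots x_n)^{-1}
$$
lies in $G_i\cap B(6n)$, and its image in $A_i$ is $\bigl(\sum_{j=1}^nx_1\cdots x_j\bigr)u$. As $A_i$ is torsion-free, this image determines the set of vectors $\pi(x_1\cdots x_j)$. These vectors increase strictly with $j$, so they determine $x_1,\dots,x_n$. Hence $|P|^n\le|B(6n)|$ for all $n$, and $|\pi(S)|\le2|P|+1\le2\lambda^6+1$.

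Now fix any $i$ with $2\le i\le d$ and let $U$ be the image of $G_i\cap B(2)$ in $A_i$. The elements of $S$ in one coset of $G_i$ lie in at most $|U|$ cosets of $G_{i+1}$. So it suffices to prove that $|U|\le\lambda^{3\lambda^{10}}$.

Identify $A_i$ with its image under $c_i$, so that its non-zero elements have degrees. Let $\Delta$ be the set of degrees of the non-zero elements of $U-U$. Choose $x,y\in S$ with $\pi(x),\pi(y)$ linearly independent. For $v_0,\dots,v_{n-1}\in G_i$, the product $v_0xv_1x\cdots v_{n-1}x$ determines the element
\begin{equation}\label{eq:sum}
\sum_{t=0}^{n-1}x^t\cdot v_t\in A_i .
\end{equation}
We use this twice.

Suppose that $J$ non-zero elements of $U-U$ have pairwise incongruent degrees modulo $\Z\pi(x)$. Then all their translates by powers of $x$ have different degrees, so they are linearly independent over $\Z$. If the $v_t$ run through these $J$ elements, the sums (\ref{eq:sum}) are all different. Each element of $U-U$ has a representative of length at most $4$, so $J^n\le|B(5n)|$ and $J\le\lambda^5$. The same holds for $y$. Since $\Z\pi(x)\cap\Z\pi(y)=0$, we conclude that $|\Delta|\le\lambda^{10}$.

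Suppose next that $J$ different elements of $U$ have all their pairwise differences of the same degree. If the $v_t$ run through these elements, the sums (\ref{eq:sum}) are again all different, because the non-zero terms in the difference of two such sums have different degrees. So $J^n\le|B(3n)|$ and $J\le\lambda^3$.

Finally, list $\Delta$ as $a_1>\dots>a_s$. For $1\le j\le s$ write $v\sim_jv'$ if $v=v'$ or $\deg(v-v')<a_j$. This is an equivalence relation on $U$, and $\sim_s$ is equality. Let $\sim_0$ be the relation with one class. Inside a class of $\sim_{j-1}$, elements of different classes of $\sim_j$ have difference of degree exactly $a_j$. So each class of $\sim_{j-1}$ splits into at most $\lambda^3$ classes of $\sim_j$. Hence $|U|\le\lambda^{3s}\le\lambda^{3\lambda^{10}}$.
\end{proof}

\subsection{Limits of rigid series}

Fix $k$ and let $F=F(s_1,\dots,s_k)$. Denote by $\CR_k$ the set of all chains $R$ of normal subgroups
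$$
F=R_1\ge R_2\ge\dots\ge R_{d+1}
$$
that give a wide rigid series in $F/R_{d+1}$. We regard $\CR_k$ as a subset of the compact metrizable space $(\{0,1\}^F)^{d}$. Write $\lambda(R)$ for the growth rate of $F/R_{d+1}$ with respect to $s_1,\dots,s_k$.

\begin{lemma}\label{le:compact}
The space $\CR_k$ is compact, and the function $\lambda$ is continuous on it.
\end{lemma}

\begin{proof}
To be a chain of normal subgroups with abelian factors is a closed condition. The factor $R_i/R_{i+1}$ fails to be torsion-free if and only if there are $u\in R_i\setminus R_{i+1}$, a non-empty finite family of elements $f_j\in F$ that are pairwise different modulo $R_i$, and non-zero integers $n_j$, such that $\prod_jf_ju^{n_j}f_j^{-1}\in R_{i+1}$. For fixed $u,f_j,n_j$ this is an open condition. So rigidity is a closed condition. The series is wide if and only if for some pair of generators $s,s'$ we have $s^a(s')^b\notin R_2$ for all $(a,b)\ne(0,0)$. This is a finite union of closed conditions. Hence $\CR_k$ is compact.

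The size of the ball of a given radius in $F/R_{d+1}$ is a locally constant function of $R$. So $\lambda$ is continuous by Corollary \ref{co:continuity}.
\end{proof}

Every epimorphism $F\to G$ defines a point of $\CR_k$, namely the chain of preimages of the subgroups $G_i$. Let $\CX_k$ be the closure of the set of these points. By Proposition \ref{pr:size}, every bounded subset of $\Xi(G)$ is contained in $\lambda(\CX_k)$ for some $k$.

\begin{lemma}\label{le:local}
Every $R\in\CX_k$ has a neighborhood in $\CX_k$ all of whose points $R'$ satisfy $R_i\subseteq R'_i$ for all $i$.
\end{lemma}

\begin{proof}
For each $i$ apply Theorem \ref{th:noeth} to the rigid group $G/G_i$ and the set $R_i$, and let $\Sigma_i\subseteq R_i$ be the resulting finite set. The conditions $\Sigma_i\subseteq R'_i$ define an open neighborhood of $R$ in $\CX_k$. The points of this neighborhood that come from epimorphisms $F\to G$ satisfy $R_i\subseteq R'_i$. They are dense in the neighborhood, and the inclusions are closed conditions on $R'$.
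\end{proof}

\subsection{Well-ordering and finiteness}

\begin{proposition}\label{pr:well}
The sets $\lambda(\CX_k)$ and $\Xi(G)$ are well-ordered. Every number is the growth rate of only finitely many equivalence classes of finite generating sets of $G$.
\end{proposition}

\begin{proof}
Suppose that $R^{(n)}\in\CX_k$ and that the numbers $\lambda(R^{(n)})$ decrease strictly. Pass to a subsequence converging to a point $R$. By Lemma \ref{le:compact} these numbers tend to $\lambda(R)$, so they are all greater than $\lambda(R)$. But by Lemma \ref{le:local}, for large $n$ the group $F/R^{(n)}_{d+1}$ is a quotient of $F/R_{d+1}$, whence $\lambda(R^{(n)})\le\lambda(R)$. This contradiction shows that $\lambda(\CX_k)$ is well-ordered. A decreasing sequence in $\Xi(G)$ is bounded, so it lies in some $\lambda(\CX_k)$. Hence $\Xi(G)$ is well-ordered.

Now suppose that infinitely many pairwise inequivalent generating sets have the same growth rate. By Proposition \ref{pr:size} they define points $R^{(n)}$ of one space $\CX_k$, and we may assume that $R^{(n)}\to R$. By continuity $\lambda(R)=\lambda(R^{(n)})$ for all $n$. For large $n$ the rigid group $F/R_{d+1}$ maps onto $F/R^{(n)}_{d+1}\cong G$, so it is not abelian. By Theorem \ref{th:tight} this map has trivial kernel. Thus $R^{(n)}_{d+1}=R_{d+1}$ for all large $n$, and the corresponding generating sets are equivalent, a contradiction.
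\end{proof}

\subsection{The order type}

The comparison of ranks in the next proof is the one used by Myasnikov and Romanovskii \cite{MR} to bound the Krull dimension of rigid groups.

\begin{proposition}\label{pr:upper}
The order type of $\Xi(G)$ is at most $\omega^\omega$.
\end{proposition}

\begin{proof}
For $R\in\CX_k$ let $\rho_i(R)$ be the rank of $R_i/R_{i+1}$ over $\Z[F/R_i]$. By Lemma \ref{le:cocycle} the vector $\rho(R)=(\rho_1(R),\dots,\rho_d(R))$ takes at most $q=(k+1)^d$ values. Let $R'\ne R$ lie in the neighborhood given by Lemma \ref{le:local}, and let $i$ be least with $R'_{i+1}\ne R_{i+1}$. Then $\rho_j(R')=\rho_j(R)$ for $j<i$. Also $R'_i=R_i$, and $R'_i/R'_{i+1}$ is a proper quotient of the torsion-free module $R_i/R_{i+1}$. So $\rho_i(R')<\rho_i(R)$, and $\rho(R')$ is lexicographically smaller than $\rho(R)$.

It follows that in any non-empty subset of $\CX_k$ the points with the least value of $\rho$ are isolated. Hence the $q$th Cantor--Bendixson derivative of $\CX_k$ is empty. If $\mathcal Y\subseteq\CX_k$ is compact, then every accumulation point of $\lambda(\mathcal Y)$ is the image of an accumulation point of $\mathcal Y$. By induction, the $q$th derivative of $\lambda(\CX_k)$ is empty as well. This set is compact and well-ordered, so it is homeomorphic to its ordinal, and that ordinal is at most $\omega^q$.

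Every proper initial segment of $\Xi(G)$ is bounded, so it lies in some $\lambda(\CX_k)$ and has order type less than $\omega^\omega$. The proposition follows.
\end{proof}

\begin{proposition}\label{pr:lower}
The order type of $\Xi(G)$ is at least $\omega^j$ for every integer $j\ge0$.
\end{proposition}

\begin{proof}
Put $N=G_d$ and $H=G/N$, and let $L_j=(\Z H)^j\rtimes G$, where $G$ acts through $H$. The subgroups $(\Z H)^j\rtimes G_i$ for $1\le i\le d$, followed by the trivial subgroup, form a wide rigid series of length $d$ in $L_j$. Its last factor is $(\Z H)^j\oplus N$.

Fix $0\ne u\in N$. For $j\ge1$ write $L_j=\Z H\rtimes L_{j-1}$, and for $n\ge1$ define
$$
\varphi_n:L_j\to L_{j-1},\qquad \varphi_n(\alpha,g)=(n\alpha u)\,g .
$$
The map $\alpha\mapsto n\alpha u$ from $\Z H$ to $N$ is additive and $L_{j-1}$-equivariant, so $\varphi_n$ is a homomorphism. It is a retraction onto a proper subgroup, so it is surjective and has non-trivial kernel. If $\alpha\ne0$, the elements $n\alpha u$ are pairwise different. Hence a non-trivial element of $L_j$ lies in $\ker\varphi_n$ for at most one $n$, and $\varphi_n$ is injective on any given finite set for large $n$. Let $S$ be a finite generating set of $L_j$. By Corollary \ref{co:continuity} and Theorem \ref{th:tight},
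\begin{equation}\label{eq:below}
\lambda(L_{j-1},\varphi_n(S))\to\lambda(L_j,S),\qquad
\lambda(L_{j-1},\varphi_n(S))<\lambda(L_j,S).
\end{equation}

We now show by induction on $j$ that for every $\lambda\in\Xi(L_j)$ and every $\varepsilon>0$, the set $\Xi(G)\cap(\lambda-\varepsilon,\lambda]$ has order type at least $\omega^j$. For $j=0$ this set contains $\lambda$. For $j\ge1$, by (\ref{eq:below}) there is a strictly increasing sequence $\lambda_1<\lambda_2<\cdots$ in $\Xi(L_{j-1})\cap(\lambda-\varepsilon,\lambda)$. By induction each set $\Xi(G)\cap(\lambda_n,\lambda_{n+1}]$ has order type at least $\omega^{j-1}$. Their union has order type at least $\omega^j$.
\end{proof}

\section{Open Problems}\label{se:open}

By Remark \ref{re:cyclic} our uniform estimate fails for $\Z\wr\Z$. Its proof does not apply to polycyclic groups or to Baumslag--Solitar groups either.

\begin{problem}
Describe the finitely generated metabelian groups $G$ for which $\Xi(G)$ is well-ordered.
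\end{problem}

Finitely generated metabelian groups are Hopfian, so the construction in Theorem \ref{th:example} is not available for them.

\begin{problem}
Does every finitely generated metabelian group have a least growth rate?
\end{problem}

\begin{problem}
Can the exponent $1/(k+2)$ in Theorem \ref{th:estimate} be replaced by a positive constant independent of $k$? Is $|B_S(m)|/\lambda(S_{r,d},S)^m$ bounded by a polynomial in $m$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AGG} G.~N. Arzhantseva, V.~S. Guba, L. Guyot, \emph{Growth rates of amenable groups}, J. Group Theory 8 (2005), 389--394.

\bibitem{AL} G.~N. Arzhantseva, I.~G. Lysenok, \emph{Growth tightness for word hyperbolic groups}, Math. Z. 241 (2002), 597--611.

\bibitem{BT} M. Bucher, A. Talambutsa, \emph{Minimal exponential growth rates of metabelian Baumslag--Solitar groups and lamplighter groups}, Groups Geom. Dyn. 11 (2017), 189--209.

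\bibitem{DLS} C. Droms, J. Lewin, H. Servatius, \emph{The length of elements in free solvable groups}, Proc. Amer. Math. Soc. 119 (1993), 27--33.

\bibitem{Fox} R.~H. Fox, \emph{Free differential calculus. I}, Ann. of Math. 57 (1953), 547--560.

\bibitem{FrS} J. Frisch, E. Silva, \emph{The Poisson boundary of wreath products}, preprint, 2023.

\bibitem{Fuj} K. Fujiwara, \emph{The rates of growth in an acylindrically hyperbolic group}, arXiv:2103.01430.

\bibitem{FS} K. Fujiwara, Z. Sela, \emph{The rates of growth in a hyperbolic group}, Invent. Math. 233 (2023), 1427--1470.

\bibitem{GH} R. Grigorchuk, P. de la Harpe, \emph{On problems related to growth, entropy, and spectrum in group theory}, J. Dynam. Control Systems 3 (1997), 51--89.

\bibitem{GR} Ch.~K. Gupta, N.~S. Romanovskii, \emph{The property of being equationally Noetherian for some soluble groups}, Algebra and Logic 46 (2007), 28--36.

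\bibitem{Hall} P. Hall, \emph{The Frattini subgroups of finitely generated groups}, Proc. London Math. Soc. (3) 11 (1961), 327--352.

\bibitem{HW} J.~M. Hammersley, D.~J.~A. Welsh, \emph{Further results on the rate of convergence to the connective constant of the hypercubical lattice}, Quart. J. Math. Oxford (2) 13 (1962), 108--110.

\bibitem{Mag} W. Magnus, \emph{On a theorem of Marshall Hall}, Ann. of Math. 40 (1939), 764--768.

\bibitem{MRUV} A. Myasnikov, V. Roman'kov, A. Ushakov, A. Vershik, \emph{The word and geodesic problems in free solvable groups}, Trans. Amer. Math. Soc. 362 (2010), 4655--4682.

\bibitem{MR} A. Myasnikov, N. Romanovskii, \emph{Krull dimension of solvable groups}, J. Algebra 324 (2010), 2814--2831.

\bibitem{Osin} D.~V. Osin, \emph{The entropy of solvable groups}, Ergodic Theory Dynam. Systems 23 (2003), 907--918.

\bibitem{Pas} D.~S. Passman, \emph{The Algebraic Structure of Group Rings}, Wiley, New York, 1977.

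\bibitem{Rom} N.~S. Romanovskii, \emph{Equational Noetherianness of rigid soluble groups}, Algebra and Logic 48 (2009), 147--160.

\bibitem{Sam} A. Sambusetti, \emph{Growth tightness of free and amalgamated products}, Ann. Sci. \'Ecole Norm. Sup. (4) 35 (2002), 477--488.

\bibitem{Sil} E. Silva, \emph{Continuity of asymptotic entropy on free solvable groups}, arXiv:2603.14599.

\bibitem{VD} A.~M. Vershik, S.~V. Dobrynin, \emph{Geometrical approach to the free solvable groups}, Internat. J. Algebra Comput. 15 (2005), 1243--1260.

\bibitem{Wil} J.~S. Wilson, \emph{On exponential growth and uniformly exponential growth for groups}, Invent. Math. 155 (2004), 287--303.

\end{thebibliography}

\end{document}
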